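\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=30pt,itemsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\ge0}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
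\newcommand{\cF}{\mathcal F}
\newcommand{\GG}{\mathsf G}
\newcommand{\be}{\mathbf e}
\newcommand{\br}{\mathbf r}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Mid}{Mid}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}

\title[Cluster bases beyond seed reachability]{Monodromy characters and cluster bases\\ beyond seed reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fei proved that the generic monodromy characters of a good Jacobi-finite
nondegenerate ramified quiver with potential form a basis of the middle
cluster algebra, provided that the seed reachability condition holds.
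We determine exactly when this conclusion is true. For any two-acyclic
Jacobi-finite realization, it holds if and only if the $F$-polynomials
of the indecomposable projectives are pairwise coprime and the rank of a
general cokernel is homogeneous in the weight. Coprimality implies
goodness and nondegeneracy. It is equivalent to the equality of the
monodromy and cluster scattering diagrams. After twisting by a division
algebra, coprimality alone gives a basis for all geometric coefficients.

We obtain bases for a class of skew-symmetrizable matrices which is
closed under mutation and triangular extension and contains matrices
without reddening sequences. We also show that reachability cannot
simply be omitted from Fei's theorem.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Fei \cite{Fei} realizes skew-symmetrizable matrices by quivers with
potentials (QPs) over ramified extensions of $\C((t))$. Traces of
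monodromy on Grassmannians of representations then define cluster
characters. His basis theorem \cite[Theorem D]{Fei} says that the
characters of general presentations form a basis of the middle cluster
algebra. Besides Jacobi-finiteness, it assumes that the modulation is
good, that the potential is nondegenerate, and that the seed
reachability condition holds. The last condition means that there is a
reddening sequence.

We replace these three hypotheses by a necessary and sufficient
condition, given in Theorem A. Theorem B interprets one half of the
condition, and Theorem C removes the other half by modifying the
characters. Theorem D supplies examples outside the reachable range.

\subsection{Representation-theoretic background}
Reachability enters \cite{Fei} in two places. Qin's criterion \cite{Qin}
follows an expansion along a reddening sequence to show that it is
finite. Results of Gross--Hacking--Keel--Kontsevich \cite{GHKK} use the
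same sequence to show that the theta functions span the upper cluster
algebra.

For ordinary quivers, Nagao \cite{Nag} and Bridgeland \cite{Bri} use
Hall algebras to construct a wall-crossing automorphism which needs no
such sequence. Bridgeland's scattering diagram agrees with the cluster
diagram in the reachable case \cite{Qin,Mou}. Chen--Mandel--Qin
\cite{CMQ} proved that, for a once-punctured closed surface, the two
agree exactly when the genus is at least two. We construct the
monodromy version of this automorphism. Our main new tool is a bound on
its partial wall-crossings (Proposition~\ref{prop:support}), which
takes the place of the reddening sequence.

\subsection{The basis theorem}
A \emph{realization} will mean a two-acyclic Jacobi-finite ramified QP
$(A,S)$. We do not assume that it is good or nondegenerate. Let $B$ be
its $n\times n$ exchange matrix, and let $P_1,\dots,P_n$ be the
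indecomposable projectives of its Jacobian algebra. Write $F_M$ for the
monodromy $F$-polynomial of a module $M$. Write $\br(\delta)$ for the
rank vector of the cokernel of a general presentation of weight
$\delta\in\Z^n$. We consider two conditions.
\begin{enumerate}
\item[(C)] The polynomials $F_{P_1},\dots,F_{P_n}$ are pairwise coprime.
\item[(H)] $\br(k\delta)=k\,\br(\delta)$ for all $\delta\in\Z^n$ and $k\ge1$.
\end{enumerate}
Fix a full initial order, and let $\GG_{\widetilde\delta}$ be the
associated generic monodromy characters of \cite{Fei}. Frozen variables
are always inverted.

\begin{thmA}
For every realization and every full initial order, the following are
equivalent.
\begin{enumerate}
\item For principal coefficients, the $\GG_{\widetilde\delta}$ form a
$\Z$-basis of the middle cluster algebra.
\item For every geometric coefficient extension $\widetilde B$, they
form a $\Z$-basis of $\Mid(\widetilde B)$ containing all cluster
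monomials, and $\Mid(\widetilde B)$ is the upper cluster algebra
whenever $\rank\widetilde B=n$.
\item Conditions \textup{(C)} and \textup{(H)} hold.
\end{enumerate}
\end{thmA}

In particular, the basis property does not depend on the order.

\subsection{The coprimality condition}
Let $\LL$ be the initial Laurent ring with principal coefficients, and
let $\UU\subseteq\LL$ be the upper cluster algebra. Let $\check F_i$ be
the monodromy polynomial counting submodules of the $i$th indecomposable
injective. Define the \emph{monodromy wall-crossing} $g$ by
$g(x_i)=x_i\check F_i(y)$, with frozen variables fixed, and put
\[
 \CC=\{f\in\LL: g(f)\in\LL\}.
\]
Let $g^{\cl}$ be the total wall-crossing of the cluster scattering
diagram.

\begin{thmB}
For every realization, $\CC$ contains all monodromy characters and is
contained in $\UU$. Condition \textup{(C)} is equivalent to each of the
following.
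\begin{enumerate}
\item The polynomials $\check F_1,\dots,\check F_n$ are pairwise coprime.
\item $g=g^{\cl}$.
\item The characters of $P_1,\dots,P_n$ are theta functions.
\item $\CC=\UU$.
\end{enumerate}
If \textup{(C)} holds, then $A$ is good, $S$ is nondegenerate, and every
mutation of $(A,S)$ satisfies \textup{(C)}.
\end{thmB}

The first assertion comes from an Auslander--Reiten formula for
monodromy characters, Theorem~\ref{thm:wall}(ii). Such a formula was
expected in \cite[Appendix A]{Fei}; for ordinary characters see
\cite{FeiS}.

\subsection{Twisted characters}
Condition (H) is an additivity property of maximal ranks; see \cite{BS}
for general algebras. We have not decided whether it holds for every
realization. Instead, at any weight where it fails, we take a general
presentation with coefficients in a division algebra. This defines
\emph{twisted characters} $\GG^\sharp_{\widetilde\delta}$. They equal
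$\GG_{\widetilde\delta}$ at all other weights.

\begin{thmC}
If a realization satisfies \textup{(C)}, then statement \textup{(ii)}
of Theorem A holds for the twisted characters
$\GG^\sharp_{\widetilde\delta}$.
\end{thmC}

\subsection{Applications}
Start with the one-vertex matrix and the matrices of triangulations of
once-punctured closed surfaces of genus at least two. Let $\mathfrak S$
be the class of skew-symmetrizable matrices which they generate under
mutations and triangular extensions. It contains the class
$\mathfrak P$ of \cite[Theorem E]{Fei}.

\begin{thmD}
\leavevmode
\begin{enumerate}
\item For each compatible positive integral symmetrizer, every
$B\in\mathfrak S$ has a realization satisfying the conditions of
Theorem A. If a surface is used in the construction of $B$, then $B$ has
no reddening sequence.
\item There is a good Jacobi-finite nondegenerate realization whose
generic characters, with principal coefficients, form a basis of neither
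the middle nor the upper cluster algebra.
\end{enumerate}
\end{thmD}

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and lists the results we quote.
Section~\ref{sec:wall} constructs the wall-crossing, and
Section~\ref{sec:bound} derives the degree bound.
Sections~\ref{sec:coprime}--\ref{sec:examples} prove Theorems B, A, C
and D, in that order.

\section{Realizations and theta functions}\label{sec:prelim}
We follow the conventions of \cite{Fei}. None of the results quoted in
this section requires reachability.

\subsection{Ramified realizations}
Put $K=\C((t))$, $K_i=K(t^{1/d_i})$ and $R=\prod_iK_i$. Let $(A,S)$ be a
realization over $R$, with Jacobian algebra $P$ and
$b_{ij}=(\dim_KA_{ij}-\dim_KA_{ji})/d_j$. Modules are finite right
modules. We write $P_i,I_i,S_i$ for the indecomposable projective,
injective and simple modules, and $\br_M=(\dim_{K_i}M_i)_i$.

Vectors are rows and are compared componentwise by $\le$. Put
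$|e|=\sum_ie_i$ and $\langle a,e\rangle=\sum_id_ia_ie_i$. Then
$\langle aB,e\rangle$ is skew-symmetric in $a,e$. With dimensions taken
over the ground field,
\begin{equation}\label{eq:euler}
 \hom(M,N)-\ext^1(M,N)+\ext^1(N,M)-\hom(N,M)=-\langle\br_MB,\br_N\rangle .
\end{equation}
This holds over every extension of $K$. Over an algebraic closure it is
\cite[Theorem 7.6]{JS}, applied to nilpotent representations of the
split quiver with a sufficiently long truncation of the potential.

Let $\chi_\sigma$ be the alternating trace of the tame generator $\sigma$
on compactly supported $\ell$-adic cohomology. It is an integer
independent of $\ell$ \cite{Nic}. The coefficient of $y^e$ in $F_M$ is
$\chi_\sigma$ of the variety of quotients of $M$ of rank $e$. Define
$\check F_M$ in the same way using submodules. Put $F_i=F_{P_i}$ and
$\check F_i=\check F_{I_i}$. Passing to the opposite QP replaces $B$ by
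$-B$ and interchanges $F_i$ and $\check F_i$. Finally, set
\begin{equation}\label{eq:rho}
 \rho_i(\delta)=d_i^{-1}\max\{\langle\delta,e\rangle: y^e\text{ occurs in }\check F_i\}\ \ge0 .
\end{equation}
We use the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item The polynomial $F_M$ is multiplicative in direct sums. It is
unchanged by extension to $\Omega((t))$ for $\Omega\supseteq\C$
algebraically closed. Its Newton polytope is the convex hull of the
ranks of the quotients of $M$, and its vertex coefficients are one. The
dual statements hold for $\check F_M$ \cite{Fei}.
\item We have $\rho(\delta)\le\br(\delta)$, and
$\br(k\delta)=k\rho(\delta)$ for all sufficiently divisible $k$. This is
\cite[Appendix B]{Fei}, based on \cite{FeiT}, applied to the modules
$I_i$. Thus (H) says that $\br=\rho$.
\item The decorated cokernel of a general presentation of weight
$\delta$ has a general injective copresentation of weight
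$\check\delta=\delta+\br(\delta)B$. In particular,
$\delta\mapsto\check\delta$ is injective. This is
\cite[Theorem 3.11]{FeiR}, applied after splitting the vertex fields.
\item Mutation at a vertex $k$ lying on no two-cycle preserves
Jacobi-finiteness and $E$-rigidity. It changes the weight $\delta$ of an
$E$-rigid representation to $\mu_k\delta$, where
\[
 (\mu_k\delta)_k=-\delta_k,\qquad
 (\mu_k\delta)_j=\delta_j+[b_{kj}]_+[\delta_k]_+-[-b_{kj}]_+[-\delta_k]_+\quad(j\ne k).
\]
An $E$-rigid representation is the general one of its weight. If both
QPs are two-acyclic, mutation takes general presentations of weight
$\delta$ to general presentations of weight $\mu_k\delta$. It then
preserves their characters up to frozen monomials \cite[Theorem C]{Fei}.
\item If $S$ is nondegenerate, then $A$ is good \cite[Theorem A]{Fei}.
In that case every cluster monomial is the character
$\GG_{\widetilde\delta}$ of an $E$-rigid representation \cite{Fei}.
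\end{enumerate}

\subsection{Principal coefficients}
Let $\LL=\Z[x_1^{\pm1},\dots,x_n^{\pm1},u_1^{\pm1},\dots,u_n^{\pm1}]$ and
$y^e=u^ex^{-eB}$. For $0\ne f\in\LL$, let $\deg f\in\Z^n$ be the vector
of its degrees in $u_1,\dots,u_n$. The character of a presentation of
weight $\delta$ with cokernel $M$ is $x^{-\delta}F_M(y)$. The generic
character $\GG_\delta$ is the character of a general presentation over a
field $\Omega((t))$, selected by the initial order. Hence
$\deg\GG_\delta=\br(\delta)$.

Let $\UU_k$ consist of those $f\in\LL$ whose coefficient of $x_k^{-a}$
is divisible by $(1+y_k)^a$ for all $a>0$. This ring is generated by
$x_k$, its mutation $x_k'$, the $x_j^{\pm1}$ with $j\ne k$, and the
$u_j^{\pm1}$. By \cite[Corollary 1.9 and Section 4]{BFZ},
$\UU=\bigcap_k\UU_k$. The same description holds at any seed of full
rank.

\begin{lemma}\label{lem:cluster-coprime}
Two distinct mutable variables of one cluster are coprime in every
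Laurent polynomial ring which is a localization of $\UU$.
\end{lemma}
\begin{proof}
Call them $x_i,x_j$, and form the rings $\UU_k$ at their seed. One of
the two variables is a unit in each $\UU_k$. Hence
$\UU[x_i^{-1}]\cap\UU[x_j^{-1}]=\UU$. This equality survives
localization, and it shows that every common factor is a unit.
\end{proof}

\subsection{Wall-crossing and theta functions}
Give $\LL_\Q$ the nondegenerate Poisson bracket
\begin{equation}\label{eq:bracket}
 \{x_i,x_j\}=0,\qquad \{x^m,y^e\}=\langle m,e\rangle x^my^e,\qquad
 \{y^a,y^e\}=-\langle aB,e\rangle y^{a+e}.
\end{equation}
Let $G$ be the group of automorphisms $\exp\{a,-\}$ of
$\widehat\LL=\Q[x^{\pm1}][[u]][u^{-1}]$, where $a\in\Q[[y]]$ has no
constant term. These automorphisms fix the $u_i$.

An \emph{ordering} is a translation-invariant total order $\prec$ on
$\Z^n$. It \emph{refines} a linear form $\theta$ if $\theta(e)>0$
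implies $e\succ0$. On any finite set, an ordering is induced by an
injective linear form $\Z^n\to\R$. Let $G_+$ and $G_-$ be the subgroups
in which $a$ involves only exponents $e\succ0$ and $e\prec0$,
respectively. Every $h\in G$ is uniquely $h_-h_+$ with $h_\pm\in G_\pm$.

We use the scattering diagram of \cite{GHKK} with initial wall functions
$1+y_k$. It is invariant under translation in the frozen directions, so
we draw it in the space $\R^n$ of $x$-exponents. The product along a
path from the positive to the negative orthant is $g^{\cl}\in G$. The
product from the positive orthant to a general point $Q$ is $g^{\cl}_+$
for the ordering induced by $-\langle Q,-\rangle$; see
\cite[Theorem 1.17]{GHKK} and \cite[Section 2]{Mou}.

Let $\vartheta_\delta$ be the theta function with initial monomial
$x^{-\delta}$, expanded in the positive orthant. Then
$x^\delta\vartheta_\delta\in\N[[y]]$ has constant term one. So each
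element of $\widehat\LL$ has a unique formal expansion in the
$u^e\vartheta_\eta$. The theta functions which are Laurent polynomials
lie in $\UU$, and their span over $\Z[u^{\pm1}]$ is the middle algebra
$\Mid$ \cite[Theorem 0.3]{GHKK}. We need two results of
\cite[Theorems 1.1 and 3.10]{CMMM}.
\begin{enumerate}[label=(T\arabic*)]
\item If $u^e\vartheta_\eta$ occurs in the expansion of $f\in\Mid$, then
its Newton polytope is contained in that of $f$.
\item For every $\widetilde B$, the specializations of the polynomial
theta functions are linearly independent over the Laurent coefficient
ring. Their span is $\Mid(\widetilde B)$.
\end{enumerate}
The next lemma collects standard broken-line arguments from
\cite{GHKK,CMMM}.

\begin{lemma}\label{lem:theta}
\leavevmode
\begin{enumerate}
\item If $\prec$ refines $\langle\eta,-\rangle$, the coefficient of
$u^e\vartheta_\eta$ in $f$ equals the coefficient of $u^ex^{-\eta}$ in
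$g^{\cl}_+(f)$.
\item $g^{\cl}(\vartheta_{\be_i})=x_i^{-1}$.
\item If $y^e$ occurs in $x^\delta\vartheta_\delta$, then $y^{ke}$
occurs in $x^{k\delta}\vartheta_{k\delta}$ for $k\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Work to a finite order and choose $Q$ near $-\eta$. The last segment
of a broken line ending at $Q$ with $x$-exponent $-\eta$ lies on
$Q-\R_{\ge0}\eta$. This ray meets no wall, so the line has not bent.

(ii) Let $\gamma$ be a broken line, with current monomial a multiple of
$x_i^{-1}y^e$. The function $\langle\gamma,e\rangle$ starts at zero and
is continuous at bends. Elsewhere its derivative is
$\langle\be_i+eB,e\rangle=d_ie_i\ge0$. If $\gamma$ ends in the open
negative orthant, then $e=0$.

(iii) The wall functions have nonnegative coefficients
\cite[Theorem 1.13]{GHKK}. Thus all exponents of a broken line may be
multiplied by $k$, and broken lines do not cancel.
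\end{proof}

\section{The monodromy wall-crossing}\label{sec:wall}
Let $g$ be the continuous automorphism of $\widehat\LL$ with $g(u_i)=u_i$
and $g(x_i)=x_i\check F_i(y)$. Given an ordering, let $v_i$ be the
largest exponent of $\check F_i$. Define an additive function on
monomials by
\begin{equation}\label{eq:w}
 w_i(u^ex^{-\eta})=d_ie_i+\langle\eta,v_i\rangle .
\end{equation}

\begin{theorem}\label{thm:wall}
\leavevmode
\begin{enumerate}
\item The automorphism $g$ belongs to $G$.
\item Let $f$ be a presentation of weight $\delta$ over $\Omega((t))$.
Put $M=\coker f$ and $M^+=\ker\nu f$, where $\nu$ is the Nakayama
functor. Then $g(x^{-\delta}F_M)=x^{-\delta}\check F_{M^+}$.
\item For every ordering and all $i,j$, each monomial $z$ of $g_+(x_j)$
satisfies $w_i(z)\le0$. Moreover $w_i(x_jy^{v_j})=0$.
\end{enumerate}
\end{theorem}

We prove the theorem modulo every large prime by counting points. The
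Hall algebra identities are modelled on those of \cite{Nag,Bri}.

\subsection{Reduction to finite fields}
Fix $f$ and an integer $h$ which is at least the total rank of each of
$M$, $M^+$ and the $I_i$.

\begin{lemma}\label{lem:reduce}
For every prime $\ell$ there are a prime power $q\equiv1\pmod\ell$, a
finite $\FF_q$-algebra $\Lambda\supseteq\prod_i\FF_{q^{d_i}}$, and a
presentation $\bar f$ of weight $\delta$ over $\Lambda$, with two
properties. First, \eqref{eq:euler} holds for $\Lambda$-modules of total
rank at most $h$. Second, consider $\coker\bar f$, $\ker\nu\bar f$ and
the injectives of $\Lambda$. The polynomials counting their submodules
are congruent modulo $\ell$ to $\check F_M$, $\check F_{M^+}$ and the
$\check F_i$.
\end{lemma}
\begin{proof}
Spread out $R\subseteq P$, $f$, and these modules over a finitely
generated normal subring $R_0\subset\Omega((t))$. We may assume that the
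modules are free and commute with base change, and that $R_0$ contains
$1/\ell$ and the $\ell$th roots of unity. The pairs of modules of total
rank at most $h$ which violate \eqref{eq:euler} form a constructible set
missing the generic fibre. After inverting an element of $R_0$, this set
is empty.

Shrink further so that the $\ell$-adic cohomology sheaves of the finitely
many Grassmannians are lisse and the vertex algebras are \'etale. Choose
stable lattices in the cohomology. The group $\pi_1(\Spec R_0)$ acts
through a finite quotient on their reductions modulo $\ell$ and on the
$d_i$th roots of $t$. By Chebotarev's theorem \cite[Chapter 9]{Ser}, some
closed point has geometric Frobenius conjugate to $\sigma$ in this
quotient.

Take the fibre at that point. Its residue field $\FF_q$ has
$q\equiv1\pmod\ell$. The vertex algebras remain fields, because $\sigma$
permutes the $d_i$th roots of $t$ cyclically. Grothendieck's trace
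formula gives the congruences.
\end{proof}

\subsection{Regular conjugation}
Assume $\ell>h\max_id_i$. Consider the rational functions on isomorphism
classes of $\Lambda$-modules of total rank at most $h$, meaning
functions with values in $\Q$. Multiply them by
$(\phi\psi)(N)=\sum_{N'\subseteq N}\phi(N')\psi(N/N')$. Let $[N]$ be
$|\Aut N|$ times the characteristic function of $N$. Riedtmann's formula
reads
\begin{equation}\label{eq:riedtmann}
 [N][N']=q^{-\hom(N',N)}\Bigl([N\oplus N']+(q-1)\sum_{\xi\in\mathbb P\Ext^1(N',N)}[N_\xi]\Bigr),
\end{equation}
where $N_\xi$ is the middle term. Adjoin commuting units $x_i$ with
$x^m[N]x^{-m}=q^{\langle m,\br_N\rangle}[N]$.

Let $H$ be the $\Z_{(\ell)}$-span of the elements $x^m[N]$. By
\eqref{eq:riedtmann}, it is a ring and is closed under
$\{a,b\}=(ab-ba)/(q-1)$. The map
\[
 \textstyle\int:H\longrightarrow\FF_\ell[x^{\pm1},y]/(y)^{h+1},\qquad x^m[N]\longmapsto x^my^{\br_N},
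\]
is a ring homomorphism. The coefficients in \eqref{eq:riedtmann} sum to
$q^{\ext^1(N',N)-\hom(N',N)}$. So \eqref{eq:euler} shows that $\int$
carries the bracket of $H$ to \eqref{eq:bracket}. Write $\bar G$ and
$\bar G_\pm$ for the versions of $G$ and $G_\pm$ acting on the target.
The next lemma is a substitute for Joyce's no-pole theorem, which is
used in \cite{Nag,Bri}.

\begin{lemma}\label{lem:conj}
Let $E$ be a function with $E(0)=1$, and put $z=x_1\cdots x_n$. If
$E^{-1}zE\in H$, then $a\mapsto E^{-1}aE$ is an automorphism of $H$ which
induces an element of $\bar G$. This element lies in $\bar G_+$, or in
$\bar G_-$, if $E-1$ is supported on ranks $\succ0$, or $\prec0$,
respectively.
\end{lemma}
\begin{proof}
Let $b=\sum_{|e|=k}b_e$ be the part of $E-1$ of least total rank. The
corresponding part of $E^{-1}zEz^{-1}$ is $\sum_e(q^{s(e)}-1)b_e$, where
$s(e)=\sum_id_ie_i$. The number $(q^{s(e)}-1)/(q-1)$ is congruent to
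$s(e)$, so it is a unit of $\Z_{(\ell)}$. Hence $a=(q-1)b$ lies in $H$.

Conjugation by $\exp b$ is $\exp\{a,-\}$. It preserves $H$ because
$\ell>h$, and it induces $\exp\{\int a,-\}$. Now $E\exp(-b)$ satisfies
the same hypotheses with a larger $k$. Induction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
Work over $\Lambda$, with $\ell$ large, and keep the notation
$M,M^+,I_i$ for the reduced modules. Let $\TT$ consist of the modules
whose nonzero quotients all have rank $\succ0$. Let $\cF$ consist of
those whose nonzero submodules all have rank $\prec0$. This is a torsion
pair, and the torsion part of a module is its unique submodule of
largest rank. Let $E_\TT,E_\cF$ be the characteristic functions of these
classes. Then $E=E_\TT E_\cF$ takes the value one on every module.

\emph{The factorization.}
We claim that
\begin{equation}\label{eq:framed}
 E_\TT^{-1}x_jE_\TT=\Bigl(\sum_{(N,\beta)}[N]\Bigr)x_j ,
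\end{equation}
summed over isomorphism classes of maps $\beta:N\to I_j$ with $N\in\TT$
and $\ker\beta\in\cF$. Such a pair has no nontrivial automorphism,
since $\Hom(N,\ker\beta)=0$. So the sum is the function counting these
maps. The function $x_jE_\TT x_j^{-1}$ counts all maps to $I_j$ from a
module in $\TT$. Dividing such a map by the torsion part of its kernel
proves the claim.

The same argument applies to the torsion class of all modules. By
Lemma~\ref{lem:conj}, conjugation by $E$ induces an element of $\bar G$,
and by \eqref{eq:framed} this element is the reduction of $g$.
Membership in $G$ up to degree $h$ is a system of rational linear
conditions on the derivation $\log g$. They hold modulo all large
$\ell$, which proves (i).

Lemma~\ref{lem:conj} also applies to $E_\TT$, and then to
$E_\cF=E_\TT^{-1}E$. By uniqueness of factorization, conjugation by
$E_\TT$ induces the reduction of $g_+$.

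\emph{Characters.}
Let $X$ be the sum of $[N]$ over the quotients $N$ of $M$, and let $Y$
be the sum over the submodules of $M^+$. Factoring maps through their
images gives
\[
 (XE)(N)=|\Hom(M,N)|,\qquad (EY)(N)=|\Hom(N,M^+)|.
\]
The map $\Hom(\bar f,N)$ has kernel $\Hom(M,N)$ and cokernel dual to
$\Hom(N,M^+)$. So the first number is $q^{\langle\delta,\br_N\rangle}$
times the second. This says that $E^{-1}x^{-\delta}XE=Yx^{-\delta}$.
Applying $\int$ proves (ii).

\emph{The inequality.}
Let $J_i$ be the torsion part of $I_i$. For $\ell$ large it has rank
$v_i$. If $N\in\TT$, then $\Hom(N,I_i/J_i)=0$. Hence
$\hom(N,J_i)=\dim N_i$ and $\Ext^1(N,J_i)=0$. By \eqref{eq:euler},
\begin{align*}
 w_i(x_jy^{\br_N})&=\dim N_i-\dim(J_i)_j+\langle\br_NB,v_i\rangle\\
 &=\hom(J_i,N)-\hom(J_i,I_j)-\ext^1(J_i,N).
\end{align*}
For a pair $(N,\beta)$ in \eqref{eq:framed} we have
$\Hom(J_i,\ker\beta)=0$, so this number is at most zero. For $N=J_j$ it
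is zero. Thus the coefficients of $g_+(x_j)$ at monomials with $w_i>0$
vanish modulo all large $\ell$. This proves (iii).
\end{proof}

\section{The degree bound}\label{sec:bound}
Recall that $\CC=\LL\cap g^{-1}(\LL)$. Intersections of two Laurent rings
occur in a related role in \cite{GLS}. By Theorem~\ref{thm:wall}(ii),
the ring $\CC$ contains every character, and $g(x_i^{-1}F_i)=x_i^{-1}$.
We now extend Theorem~\ref{thm:wall}(iii) to all of $\CC$.

\begin{proposition}\label{prop:support}
Let $0\ne f\in\CC$ and fix an ordering. Every monomial $z$ of $g_+(f)$
satisfies $w_i(z)\le d_i(\deg f)_i$ for all $i$.
\end{proposition}
\begin{proof}
Each coefficient of $g_+(f)$ depends on the ordering only through a
finite set. So we may assume that it is induced by an injective real
form $\theta$. Put $\theta'(e)=\theta(e)-\varepsilon|e|$. Choose
$\varepsilon>0$ so small that $v_j$ is still the unique maximum of
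$\theta'$ on the exponents of $\check F_j$, for each $j$. Let
$\mathcal N$ be the ring of series $\sum_ec_eu^e$, with
$c_e\in\Q[x^{\pm1}]$, which have only finitely many terms above each
level of $\theta'$.

We have $\theta'(e)\le-\varepsilon|e|$ whenever $e\ge0$ and $e\prec0$.
Hence $g_-^{-1}(\LL)\subseteq\mathcal N$. In particular,
$g_+(f)=g_-^{-1}(g(f))$ lies in $\mathcal N$. This is where we use that
$g(f)\in\LL$.

For the same reason $g_+(x_j)\in\mathcal N$, with leading term
$x_jy^{v_j}$. By Theorem~\ref{thm:wall}(iii), $w_i$ is zero on this term
and nonpositive on the others. The geometric series therefore gives an
inverse of $g_+(x_j)$ in $\mathcal N$ whose monomials all have
$w_i\le0$.

Choose $a\ge0$ with $x^af\in\Z[x,u^{\pm1}]$. The monomials of
$g_+(x^af)$ satisfy the required bound. The identity
$g_+(f)\,g_+(x^a)=g_+(x^af)$ holds in $\mathcal N$, since products in
$\mathcal N$ and $\widehat\LL$ are given by the same convolution. Now
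multiply by the inverse of $g_+(x^a)$ in $\mathcal N$.
\end{proof}

If $\prec$ refines $\langle\eta,-\rangle$, then
$\langle\eta,v_i\rangle=d_i\rho_i(\eta)$. For such an ordering the
proposition gives
\begin{equation}\label{eq:bound}
 u^ex^{-\eta}\text{ occurs in }g_+(f)\quad\Longrightarrow\quad e+\rho(\eta)\le\deg f .
\end{equation}
Call a monomial of $f$ \emph{minimal} if its $u$-exponent is minimal
among those of $f$ for the order $\le$. Minimal monomials of $f$ also
occur in $g_+(f)$. This proves the following.

\begin{corollary}\label{cor:degree}
If $u^ex^{-\eta}$ is a minimal monomial of $f\in\CC$, then
$e+\rho(\eta)\le\deg f$. \qed
\end{corollary}

A family $(b_\delta)_{\delta\in\Z^n}$ is \emph{tight} if each
$x^\delta b_\delta$ lies in $\Z[y]$ and has constant term one, and
$\deg b_\delta\le\rho(\delta)$.

\begin{corollary}\label{cor:tight}
A tight family in $\CC$ is a $\Z[u^{\pm1}]$-basis of $\CC$.
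\end{corollary}
\begin{proof}
Minimal monomials show that the family is independent. Let $f\in\CC$
have all its $u$-exponents in a box $a\le e\le a'$. Take a term
$cu^ex^{-\eta}$ of $f$ with $|e|$ least. By Corollary~\ref{cor:degree},
the $u$-exponents of $u^eb_\eta$ lie in the same box. Subtracting
$cu^eb_\eta$ removes the chosen term and changes only terms with larger
$|e|$. The box is finite, so the process ends.
\end{proof}

\begin{corollary}\label{cor:CinU}
$\CC\subseteq\UU$.
\end{corollary}
\begin{proof}
Choose an ordering which refines $-\sum_{j\ne k}e_j$ and has
$\be_k\succ0$. Setting $u_j=0$ for $j\ne k$ turns $\check F_k$ into
$1+y_k$ and the other $\check F_j$ into $1$. Hence $v_k=\be_k$, and $g_+$
multiplies $x_k$ by $1+y_k$ and fixes the other $x_j$.

Write $f\in\CC$ as $\sum_ax_k^{-a}f_a$, with $f_a$ free of $x_k$. By
Proposition~\ref{prop:support}, the series $(1+y_k)^{-a}f_a$ has bounded
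degree in $u_k$. It is therefore a Laurent polynomial, and $f\in\UU_k$.
\end{proof}

\section{Incoming walls and common factors}\label{sec:coprime}
An element of $G$ is determined by its incoming walls \cite{KS,GHKK}.
We match the extra incoming walls of $g$ with common factors of
$F$-polynomials. The argument is guided by the description of cluster
varieties as blowups of toric varieties \cite{GHK}.

\subsection{Incoming wall functions}
Let $\alpha\in\N^n$ be primitive. Call it \emph{mixed} if at least two
of its coordinates are nonzero. Put $\theta_\alpha=\langle\alpha B,-\rangle$
and choose an ordering of $\Z^n/\Z\alpha$ which refines $\theta_\alpha$.
Factor
\[
 g=g_-g_0g_+
\]
according to the signs of the exponents modulo $\alpha$. There are two
lifts $\prec^-$ and $\prec^+$ of the ordering to $\Z^n$, in which
$\alpha$ is negative and positive. Their positive factors are $g_+$ and
$g_0g_+$, respectively. On monomials,
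\[
 g_0(z)=z\,\varphi^{\kappa(z)},\qquad \kappa(u^ex^{-\eta})=-\langle\eta,\alpha\rangle ,
\]
for a power series $\varphi$ in $y^\alpha$ with constant term one. We
call $\varphi$ an \emph{incoming function} in the direction $\alpha$.

\begin{lemma}\label{lem:incoming}
We have $g=g^{\cl}$ if and only if all incoming functions of $g$ in
mixed directions equal one.
\end{lemma}
\begin{proof}
To any finite order, $g^{\cl}_0$ is the wall-crossing at a general point
of $\alpha^\perp$ near $-\alpha B$. Non-initial walls are outgoing
\cite[Theorem 1.12]{GHKK}, so it is trivial for mixed $\alpha$.

For each $k$, the elements $g$ and $g^{\cl}$ agree modulo the $u_j$ with
$j\ne k$. If they are different, their lowest-order difference therefore
involves a multiple of a mixed $\alpha$. It is central to that order, so
it changes the incoming function in the direction $\alpha$.
\end{proof}

A \emph{line} of a series is the sum of its terms on one set
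$zy^{\Z\alpha}$. The \emph{top line} of $\check F_i$ is the one which is
largest modulo $\alpha$. Take $v_i$ for $\prec^-$, and put
$\kappa_i=d_i\alpha_i+\theta_\alpha(v_i)$. Then $\kappa_i=\kappa(x_iy^{v_i})$.
Also $\kappa_i=w_i(y^\alpha)$ for both lifts. Since
$\theta_\alpha(v_i)\ge0$, we have $\kappa_i>0$ whenever $\alpha_i>0$.

\begin{lemma}\label{lem:topline}
If $\alpha_i>0$, the top line of $\check F_i$ is
$y^{v_i}\varphi^{\kappa_i}$.
\end{lemma}
\begin{proof}
The largest term of $g_+(x_i)=(g_-g_0)^{-1}(x_i\check F_i)$ for $\prec^-$
is $x_iy^{v_i}$. Any other term on its line is a multiple of
$x_iy^{v_i+k\alpha}$ with $k>0$. This is excluded by
Theorem~\ref{thm:wall}(iii), since $k\kappa_i>0$. Now $g_0$ multiplies
the top line by $\varphi^{\kappa_i}$, and $g_-$ leaves it unchanged.
\end{proof}

\begin{proposition}\label{prop:wall-factor}
If some incoming function in a mixed direction is not one, then two of
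the $\check F_i$ have a common factor.
\end{proposition}
\begin{proof}
Fix $i$ with $\alpha_i>0$. By Lemma~\ref{lem:topline},
$\varphi^{\kappa_i}$ is a nonconstant polynomial in $y^\alpha$. Let
$\zeta\in\C^\times$ be a root.

\emph{Evaluation at the root.}
Take $w_i$ for $\prec^+$. For $z=u^ex^{-\eta}$, put
$\lambda(z)=|e|-|\alpha|w_i(z)/\kappa_i$. Then $\lambda(y^\alpha)=0$. If
$f\in\CC$, Proposition~\ref{prop:support} shows that $g_0g_+(f)$ has
finitely many terms below each level of $\lambda$. We may therefore set
$y^\alpha=\zeta$ in this series. We obtain a ring homomorphism
\[
 \psi(h)=g_-^{-1}(h)\big|_{y^\alpha=\zeta}\qquad(h\in g(\CC)\otimes\C).
\]
Its target is the $\lambda$-adic completion of
$\LL_\C/(y^\alpha-\zeta)$, which is a domain.

\emph{The kernel is small.}
The ring $g(\CC)\otimes\C$ contains $\C[x^{-1},u^{\pm1}]$. Let $h\ne0$
lie in this subring and have no two monomials on one line. Choose a term
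of $h$ whose $u$-exponent is largest modulo $\alpha$. This term is a
whole line of $g_-^{-1}(h)$, so $\psi(h)\ne0$.

It follows that $\psi$ extends to a map from $\LL_\C$ to a field. This
map is injective on the Laurent subring generated by a lattice of
monomials complementary to $y^\alpha$. That subring has $2n-1$
variables. So the kernel $\mathfrak p$ is a prime of height at most one,
and is principal.

\emph{The kernel is nonzero.}
Suppose $\alpha_j>0$. Every monomial $x_jy^e$ of $g_+(x_j)$ has
$\theta_\alpha(e)\ge0$, and hence
$\kappa(x_jy^e)=d_j\alpha_j+\theta_\alpha(e)>0$. Let $h$ be a line of
$g_+(x_j)$. The corresponding line of $g_0g_+(x_j)$ is $h'=h\varphi^\kappa$
with $\kappa>0$. Both $h$ and $h'$ are finite sums, by
Proposition~\ref{prop:support} for the two lifts. The identity
$(h')^{\kappa_i}=h^{\kappa_i}(\varphi^{\kappa_i})^\kappa$ shows that $h'$
vanishes at $\zeta$. Hence $\psi(x_j\check F_j)=0$.

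A generator of $\mathfrak p$ thus divides $\check F_j$ whenever
$\alpha_j>0$.
\end{proof}

\begin{proposition}\label{prop:factor-wall}
If two of the $F_i$ have a common factor, then some incoming function in
a mixed direction is not one.
\end{proposition}
\begin{proof}
Let $p\in\C[y]$ be an irreducible common factor, and let $c_i$ be its
multiplicity in $F_i$. Since $g^{-1}(x_i^{-1})=x_i^{-1}F_i$, the map $g$
is an automorphism of $\C(x,u)$. The divisorial valuation
$\val=\ord_p\circ g^{-1}$ satisfies
\[
 \val(x_i)=-c_i,\qquad \val(u_i)=0,\qquad \val(x_i\check F_i)=0 .
\]
Choose a primitive $\alpha$ and $\mu>0$ with $d_i\alpha_i=\mu c_i$. Then
$\alpha$ is mixed, and $\val(z)=-\kappa(z)/\mu$ on monomials.

Choose monomial coordinates consisting of one monomial $s$ with
$\val(s)>0$ and coordinates of valuation zero on a torus $T'$. The
centre $Z$ of $\val$ on $\mathbb A^1_s\times T'$ lies in $\{s=0\}$. We
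claim that $Z=\{s=0,\ y^\alpha=\zeta\}$ for some $\zeta\in\C^\times$.

Let $\omega$ be the symplectic form of \eqref{eq:bracket}. It is
preserved by $g$. So it is regular and nondegenerate at the generic
point of the divisor of $\val$. Since $\{z,y^\alpha\}=\kappa(z)zy^\alpha$,
the Hamiltonian field of $\log y^\alpha$ is a nonzero multiple of
$s\partial_s$. The residue of $\omega$ along the divisor is therefore a
nonzero multiple of $d\log y^\alpha$. This residue vanishes, so
$y^\alpha$ has a constant value $\zeta$ on $Z$.

Suppose that $Z$ is smaller than claimed. At its generic point, choose
local coordinates $s,z_1,z_2,\dots$ with $z_1$ and $z_2$ vanishing on
$Z$. Up to a unit,
\[
 \omega^n=z_1z_2\,d\log s\wedge d\log z_1\wedge d\log z_2\wedge dz_3\wedge\cdots .
\]
A wedge of logarithmic forms has at most a simple pole along any
divisor. So $\omega^n$ has order at least $\val(z_1)+\val(z_2)-1>0$.
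This contradicts nondegeneracy and proves the claim.

Fix $i$ with $c_i>0$. The terms of $x_i\check F_i$ of least valuation
are those on which $\theta_\alpha$ is largest. Their valuation is
$-\kappa_i/\mu<0$, whereas $\val(x_i\check F_i)=0$. By the claim, their
sum is divisible by $y^\alpha-\zeta$. So is each of its lines, including
the top line. Lemma~\ref{lem:topline} gives $\varphi\ne1$.
\end{proof}

\subsection{Proof of Theorem B}
The two inclusions were proved in Section~\ref{sec:bound}.
Lemma~\ref{lem:incoming} and the two propositions give
(i)$\Rightarrow$(ii)$\Rightarrow$(C). Applied to the opposite QP, the
same implications give (C)$\Rightarrow$(i). The character of $P_i$ is
$g^{-1}(x_i^{-1})$, so Lemma~\ref{lem:theta}(ii) gives
(ii)$\Leftrightarrow$(iii).

Assume (i). The variable $x_k'$ is the character of $S_k$, so
$g(x_k')\in\LL$. Hence $g(\UU_k)\subseteq\LL[\check F_j^{-1}:j\ne k]$.
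By coprimality, these rings intersect in $\LL$. So $\UU\subseteq\CC$,
and (iv) holds. Conversely, assume (iv). Then $\LL$ is a localization of
$g(\UU)$. By Lemma~\ref{lem:cluster-coprime}, the elements $g(x_i)$ are
pairwise coprime in $\LL$, which is (i).

The last assertion follows from (F5) and repeated use of the next
proposition. \qed

\begin{proposition}\label{prop:mutation}
If $(A,S)$ satisfies \textup{(C)}, then $(A',S')=\mu_k(A,S)$ is
two-acyclic and satisfies \textup{(C)}. If $(A,S)$ also satisfies
\textup{(H)}, then so does $(A',S')$.
\end{proposition}
\begin{proof}
\emph{Two-acyclicity.}
The modulation $A'$ has no loops and no two-cycles through $k$. Fix
$j\ne k$ and let $a_i=\dim_{K_i}A'_{ji}$. Put $c_i=a_i-[b'_{ji}]_+$,
where $B'=\mu_kB$. Then $c\ge0$ and $c_j=c_k=0$. We must show that $c=0$.

The simple module $S'_j$ is $E$-rigid of weight $\be_j-a$. Its mutation
at $k$ is an $E$-rigid $P$-module $M$, without decoration and supported
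on $\{j,k\}$. Its weight is $\delta=\mu_k(\be_j-a)$. The cluster variable
obtained by mutating at $k$ and then at $j$ has minimal monomial
$x^{-\delta-c}$. Among the $u_i$, it involves only $u_j$ and $u_k$. It
lies in $\UU=\CC$, so $\rho(\delta+c)$ is supported on $\{j,k\}$ by
Corollary~\ref{cor:degree}.

By (F2), for some $m\ge1$ the general cokernel of weight $m(\delta+c)$
is supported on $\{j,k\}$. So is the general cokernel $M^m$ of weight
$m\delta$. Both are general cokernels of weight $m(\delta_j,\delta_k)$
over the quotient of $P$ by the other vertices. They are therefore
isomorphic. The weight of any presentation of $M^m$ is at most the
weight $m\delta$ of the minimal one. Hence $c\le0$.

\emph{Coprimality.}
Let $\iota$ invert the $x_i$ and fix the $u_i$. The wall-crossing of the
opposite QP is $\iota g^{-1}\iota$. Both QPs satisfy condition (iv) of
Theorem B. So $\iota g$ is an isomorphism from $\UU$ to the upper
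cluster algebra of $-B$. By Theorem~\ref{thm:wall}(ii), it takes the
character of $P_i$ to $x_i$. It takes the character of the decorated
translate $\tau^{-1}S_k$ to the mutation of $x_k$.

By (F4), the projectives $P'_i$ mutate to $E$-rigid representations.
Their weights are $\be_i$ for $i\ne k$, and
$-\be_k+\sum_j[-b_{kj}]_+\be_j$ for $i=k$. These representations are
thus $P_i$ and $\tau^{-1}S_k$. So, up to frozen monomials, the characters
of the $P'_i$ correspond under $\iota g$ to one cluster. By
Lemma~\ref{lem:cluster-coprime}, they are pairwise coprime in the Laurent
ring of the mutated seed. The $y$-variables of that seed are
algebraically independent monomials, so $(A',S')$ satisfies (C).

\emph{Homogeneity.}
Put $r=\br(\delta)$. Mutation changes only the rank at $k$. By (F3), the
rank formula for mutation in \cite{Fei} gives the new value
\[
 \sum_i[-b_{ik}]_+r_i-r_k+[(\delta+rB)_k]_++[-\delta_k]_+ .
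\]
This is homogeneous in $\delta$ if $\br$ is. Since $\mu_k$ is a
homogeneous bijection of $\Z^n$, (H) is preserved.
\end{proof}

\section{The basis theorem}\label{sec:basis}
Under (C), the bound \eqref{eq:bound} controls expansions in theta
functions. This gives sufficiency in Theorem A. For necessity we compare
Newton polytopes.

\begin{theorem}\label{thm:tight}
Assume \textup{(C)}, and let $(b_\delta)$ be a tight family in $\UU$.
Then it is a $\Z[u^{\pm1}]$-basis of $\Mid=\UU$. For every
$\widetilde B$, its specialization is a basis of $\Mid(\widetilde B)$
over the Laurent coefficient ring. If $\rank\widetilde B=n$, then
$\Mid(\widetilde B)$ is the upper cluster algebra.
\end{theorem}
\begin{proof}
By Theorem B and Corollary~\ref{cor:tight}, the family is a basis of
$\CC=\UU$. Since $g=g^{\cl}$, Lemma~\ref{lem:theta}(i) and
\eqref{eq:bound} give
\[
 b_\delta=\vartheta_\delta+\sum_{0\ne e\ge0}c_eu^e\vartheta_{\delta+eB},
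 \qquad c_e\ne0\ \Longrightarrow\ e+\rho(\delta+eB)\le\rho(\delta).
\]
This sum is finite because $\rho\ge0$. By induction on $|\rho(\delta)|$,
every $\vartheta_\delta$ is a finite combination of the $b_\eta$. Thus
all theta functions are Laurent polynomials, and they form a second
basis of $\UU$. The change of basis remains invertible after
specialization. So (T2) proves the assertion for $\Mid(\widetilde B)$.

Suppose that $\widetilde B$ has full rank. The divisibility conditions
defining its upper cluster algebra are homogeneous for the grading by
cosets of the row lattice of $\widetilde B$. A homogeneous Laurent
polynomial is a monomial times a Laurent polynomial in the algebraically
independent $y$-variables. Its divisibility conditions are the same as
for principal coefficients. Hence the upper cluster algebra is spanned
by specializations of elements of $\UU$.
\end{proof}

\begin{proof}[Proof of Theorem A]
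Under (iii), the $\GG_\delta$ form a tight family in $\CC=\UU$.
Theorem~\ref{thm:tight}, Theorem B and (F5) give (ii). Clearly (ii)
implies (i).

Assume (i). Then $\Mid\subseteq\CC$. The expansion of
$\GG_\delta\in\Mid$ contains $\vartheta_\delta$. Hence every
$\vartheta_\delta$ lies in $\Mid$. By (T1), its Newton polytope is
contained in that of $\GG_\delta$.

\emph{Condition \textup{(C)}.}
Extend the degree in $u_k$ to rational functions. For a monomial
$z=u^ex^{-\eta}$ we have
\[
 d_k\deg_{u_k}g(z)=d_ke_k-\langle\eta,\br_{P_k}\rangle ,
\]
because $\dim_K(I_j)_k=\dim_K(P_k)_j$. This is linear in the exponent of
$z$. By (F1), the vertices of the Newton polytope of $\GG_{\be_i}$ are
monomials $x_i^{-1}y^{\br_N}$, where $N$ is a quotient of $P_i$. For such
a monomial, \eqref{eq:euler} turns the right-hand side into
\[
 \hom(N,P_k)-\hom(P_i,P_k)-\ext^1(N,P_k)\le0 .
\]
Hence $\deg g(\vartheta_{\be_i})\le0$. But $\vartheta_{\be_i}\in\CC$, so
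$x_i\,g(\vartheta_{\be_i})$ is a polynomial in $y$ with constant term
one. It must equal one. Thus $\vartheta_{\be_i}$ is the character of
$P_i$, and Theorem B gives (C).

\emph{Condition \textup{(H)}.}
Choose $k$ as in (F2). By Lemma~\ref{lem:theta}(iii),
\[
 k\deg\vartheta_\delta\le\deg\vartheta_{k\delta}\le\br(k\delta)=k\rho(\delta).
\]
Expand $\vartheta_\delta$ in the elements $u^e\GG_\eta$. This is a finite
sum, and it contains $\GG_\delta$. Among its terms with
$e+\br(\eta)\ge\br(\delta)$, choose one with $e+\br(\eta)$ maximal. Its
top monomial is $u^{e+\br(\eta)}x^{-\check\eta}$. By maximality, another
term could contain this monomial only as its own top monomial. That is
impossible by (F3). So the monomial occurs in $\vartheta_\delta$, and
$\br(\delta)\le\deg\vartheta_\delta\le\rho(\delta)$. Now (F2) gives (H).
\end{proof}

\section{Characters twisted by a division algebra}\label{sec:twisted}
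We construct a tight family in $\UU$ for every realization. Division
algebras are used in a similar way in the study of noncommutative rank
\cite{IQS}.

\subsection{The construction}
If $\br(\delta)=\rho(\delta)$, put $\GG^\sharp_\delta=\GG_\delta$.
Otherwise choose $k$ with $\br(k\delta)=k\rho(\delta)$. Let
$E=K((s))((s'))$. Let $D$ be the $E$-algebra with generators $a,b$ and
relations
\[
 a^k=s,\qquad b^k=s',\qquad ba=\exp(2\pi\sqrt{-1}/k)\,ab .
\]
Each $D_i=K_i\otimes_KD$ is a ring of iterated skew Laurent series over
$K_i$, so it is a division algebra.

The presentations of weight $\delta$ over $P\otimes_KD$ form an affine
space over $E$. Over $\overline E$, Morita equivalence identifies it with
the space of presentations of weight $k\delta$ over $P$. Choose a general
$E$-point, with cokernel $M$. Then
\begin{equation}\label{eq:Drank}
 \dim_{D_i}M_i=\br(k\delta)_i/k=\rho_i(\delta).
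\end{equation}

For a field $F$ of characteristic zero, the motivic Serre invariant is a
ring homomorphism
$K_0(\mathrm{Var}_{F((s))})\to K_0(\mathrm{Var}_F)/([\mathbb A^1]-1)$
\cite{Nic}. On a smooth proper variety it is the class of the special
fibre of a weak N\'eron model. Apply it twice and then apply
$\chi_\sigma$. This gives a ring homomorphism
$\chi^\sharp:K_0(\mathrm{Var}_E)\to\Z$ with $\chi^\sharp(\mathbb A^1)=1$.

\begin{lemma}\label{lem:pointless}
If $X(E)=\varnothing$, then $\chi^\sharp(X)=0$.
\end{lemma}
\begin{proof}
Over a Laurent series field, the rational points of a smooth irreducible
variety are dense if there are any. By resolution and induction on
dimension, the class of a variety without rational points is therefore a
combination of smooth proper varieties without rational points. By
Hensel's lemma, the special fibres of their weak N\'eron models have no
rational points either. After two steps we reach $K$-varieties without
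rational points. On these $\chi_\sigma$ vanishes by the trace formula of
\cite{Nic}.
\end{proof}

Let $\mathrm{Gr}^e(M)$ be the variety of $P\otimes D$-submodules of $M$
whose $E$-codimension at each vertex $i$ is $e_i\dim_ED_i$. Define
\[
 \GG^\sharp_\delta=x^{-\delta}\sum_e\chi^\sharp(\mathrm{Gr}^e(M))\,y^e .
\]
For other coefficients, specialize and multiply by frozen monomials, as
for $\GG_{\widetilde\delta}$. By \eqref{eq:Drank}, the family
$(\GG^\sharp_\delta)$ is tight.

\subsection{Proof of Theorem C}
It suffices to show that $\GG^\sharp_\delta\in\UU_j$ for every $j$.
Theorem~\ref{thm:tight} then applies. The family contains the cluster
monomials by (F5), since $\br=\rho$ at $E$-rigid weights.

We adapt the interval argument of \cite{DWZ,Fei}. Fix $(e_i)_{i\ne j}$
and put $\eta_j=(\delta+eB)_j$. We must show that
$\sum_{e_j}\chi^\sharp(\mathrm{Gr}^e(M))y_j^{e_j}$ is divisible by
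$(1+y_j)^{\eta_j}$ when $\eta_j>0$.

Regard $M$ as a module over $P\otimes_KE$. Consider its local maps at $j$,
\[
 M_{\rm in}\xrightarrow{\alpha_j}M_j\xrightarrow{\beta_j}M_{\rm out}\xrightarrow{\gamma_j}M_{\rm in},
 \qquad \alpha_j\gamma_j=0,\quad\gamma_j\beta_j=0,
\]
as in \cite{Fei}. Let $Z$ parametrize tuples of $D_i$-submodules
$(N_i)_{i\ne j}$ of the prescribed codimensions which are stable under
all paths between vertices other than $j$. A point of $Z$ gives subspaces
$N_{\rm in}$ and $N_{\rm out}$, with
$\gamma_jN_{\rm out}\subseteq N_{\rm in}$. Its extensions to submodules
of $M$ are the $D_j$-submodules between
\[
 V^-=\alpha_jN_{\rm in}\quad\text{and}\quad V^+=\beta_j^{-1}N_{\rm out}\supseteq V^- .
\]

\emph{The length of the interval.}
Take an $E$-point of $Z$, and count dimensions over $K_j\otimes_KE$. Put
$c=\dim\gamma_jN_{\rm out}$. The relation $\alpha_j\gamma_j=0$ gives
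$\dim V^-\le\dim N_{\rm in}-c$. The image of $\ker\gamma_j$ in
$M_{\rm out}/N_{\rm out}$ has codimension $\rank\gamma_j-c$. Hence
\[
 \dim V^+\ge\dim M_j-\dim(M_{\rm out}/N_{\rm out})+\rank\gamma_j-c .
\]
Subtracting, we get
\[
 \dim V^+/V^-\ge\dim M_j-\dim\coker\gamma_j+\dim(M_{\rm in}/N_{\rm in})-\dim(M_{\rm out}/N_{\rm out}).
\]
By the Betti formula of \cite{Fei}, $\dim M_j-\dim\coker\gamma_j$ is the
$j$th coordinate of the weight of the minimal presentation of $M$. It is
at least $k^2\delta_j$, because $M$ has a presentation of weight
$k^2\delta$ over $P\otimes_KE$. The last two terms contribute
$k^2(eB)_j$. Therefore $\dim_{D_j}V^+/V^-\ge\eta_j$.

\emph{Summing over $Z$.}
Cut $Z$ into smooth irreducible strata on which $V^\pm$ are subbundles.
A stratum without rational points contributes zero, by
Lemma~\ref{lem:pointless}. On any other stratum, $V^+/V^-$ is free over
$D_j$ at a rational point. Since $D_j$ is separable, it is then free at
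the generic point, and hence on an open subset. After refining the
strata, we may assume that $V^+/V^-$ is the constant module $D_j^m$ on
each stratum with a rational point. We have shown that $m\ge\eta_j$.

Gaussian elimination gives $\binom mr$ disjoint affine cells in the
variety of submodules of $D_j^m$ of corank $r$. These cells contain all
its rational points. By Lemma~\ref{lem:pointless}, the contribution of
the stratum is therefore an integer times a power of $y_j$ times
$(1+y_j)^m$. This proves the divisibility. \qed

\section{Examples without reddening sequences}\label{sec:examples}
We check (C) and (H) for triangular extensions and for surfaces. Together
with Proposition~\ref{prop:mutation}, this gives Theorem D(i). The final
example gives Theorem D(ii).

\begin{proposition}\label{prop:triangular}
Let $(A_I,S_I)$ and $(A_J,S_J)$ be realizations satisfying \textup{(C)}
and \textup{(H)}. Let $A_{IJ}$ be any bimodule of arrows from $I$ to $J$.
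Then $(A_I\oplus A_{IJ}\oplus A_J,\ S_I+S_J)$ is a realization satisfying
\textup{(C)} and \textup{(H)}.
\end{proposition}
\begin{proof}
The Jacobian algebra is triangular. Its diagonal blocks are the Jacobian
algebras $P^I,P^J$, and its off-diagonal block is
$P^I\otimes_RA_{IJ}\otimes_RP^J$. So it is finite-dimensional. For a
$P^I$-module $N$, the $P^J$-module $N\otimes_RA_{IJ}\otimes_RP^J$ is
projective with multiplicity vector $\br_NB_{IJ}$.

For $j\in J$ we have $F_j=F^J_j$. For $i\in I$, a quotient of $P_i$
consists of a quotient $N$ of $P^I_i$ and a quotient of the projective
module just described. The second choice is Zariski locally trivial over
the first. By multiplicativity, $F_i$ is obtained from $F^I_i$ by
substituting
\[
 y_a\longmapsto y_a\prod_{j\in J}F_j^{\,b_{aj}}\qquad(a\in I).
\]
This substitution is an automorphism of $\Q(y_J)[y_I]$. Also $F_i=1$ at
$y_I=0$, so $F_i$ has no nonconstant factor in $\Q[y_J]$. This proves
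(C).

The $I$-part $N$ of a general cokernel has rank $\br^I(\delta_I)$. Its
$J$-part is the cokernel of a general map between projective
$P^J$-modules, of weight $\delta_J+\br_NB_{IJ}$. Common projective
summands cancel in a general map \cite{DF}. Hence
\[
 \br(\delta)=\bigl(\br^I(\delta_I),\ \br^J(\delta_J+\br^I(\delta_I)B_{IJ})\bigr),
\]
which proves (H).
\end{proof}

\begin{proof}[Proof of Theorem D\textup{(i)}]
The one-vertex realization satisfies (C) and (H). Now take a triangulated
once-punctured closed surface of genus at least two. Let $P_0$ be the
complex Jacobian algebra of the potential of \cite{Lab}. It is
finite-dimensional \cite{Lad} and tame \cite{GLFS}. The quiver is
connected, so a compatible symmetrizer has a constant value $d$. Take the
realization with $P=K(t^{1/d})\otimes_\C P_0$.

The Grassmannians of its projectives and injectives are restrictions of
scalars of constant varieties $X$. A cyclic permutation of $X^d$ has
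Lefschetz number $\chi(X)$. So $F_i$ and $\check F_i$ are the ordinary
polynomials of $P_0$. By \cite[Theorem 1.4 and Lemma 2.3]{CMQ}, the
wall-crossing defined by these polynomials is the cluster wall-crossing.
Theorem B gives (C).

Over a tame algebra, two independent general presentations of the same
weight have no extensions \cite[Theorem 3.8]{PY}. By
\cite[Theorem 4.4]{DF}, a general presentation of weight $k\delta$ is
then a direct sum of $k$ general presentations of weight $\delta$. This
gives (H).

A symmetrizer is unchanged by mutation and restricts to the two parts of
a triangular extension. Propositions~\ref{prop:mutation}
and~\ref{prop:triangular} therefore give the required realization for
every $B\in\mathfrak S$.

For such a surface, every vertex of every quiver in the mutation class
has two incoming and two outgoing arrows. Hence each $\mu_k$ preserves
$|\delta|$, and there is no reddening sequence. This is the argument
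given in \cite{Fei} for the torus. Suppose that a surface is used to
construct $B$, and that $B$ has a reddening sequence. Our modulation is
good, so the sequence lifts to a reddening sequence of the split quiver
\cite{Fei}. The existence of such a sequence passes to mutations and to
full subquivers \cite{Mul}. Following the construction backwards, we
obtain one for the surface quiver. This is a contradiction.
\end{proof}

For instance, start with the nine-vertex quiver of genus two with all
$d_i=1$. Attach one sink of degree $d>1$ by any nonzero bimodules. The
resulting matrix is not skew-symmetric and has no reddening sequence. Its
monodromy characters nevertheless form a basis for all geometric
coefficients.

\begin{example}[Proof of Theorem D(ii)]
Take the once-punctured torus realization of \cite{Fei}. It has
$K_i=K(t^{1/2})$ and
\[
 B=\begin{pmatrix}0&2&-2\\-2&0&2\\2&-2&0\end{pmatrix},\qquad
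 S=a_1b_1c_1+a_2b_2c_2-a_1b_2c_1a_2b_1c_2 .
\]
It is good and nondegenerate, and its Jacobian algebra has dimension $36$
over $K(t^{1/2})$. By cyclic symmetry, $|\rho(\be_1)|=|\br_{P_1}|=12$.
Consider
\[
 f=x_1^{-1}\bigl(1+y_1+2y_1y_2+y_1y_2^2(1+y_3)^2+y_1^2y_2^2y_3^2\bigr).
\]
The terms of $x_1f$ which contribute negative powers of $x_k$ to $f$ are
as follows.
\begin{align*}
 x_1^{-1}:&\quad(1+y_1)(1+y_1y_2^2y_3^2),\\
 x_2^{-2}:&\quad y_1(1+y_2)^2,\\
 x_3^{-2}:&\quad y_1y_2^2(1+y_3)^2.
\end{align*}
Thus $f\in\UU$. But $|\deg f|=6<12$, so $f\notin\CC$ by
Corollary~\ref{cor:degree}. Hence $f$ is not a combination of characters,
and (C) fails. By Theorem A, the generic characters are not a basis of
$\Mid$ either. The failure of (C) agrees with the inequality of the two
scattering diagrams proved in \cite{CMQ}.
\end{example}

\section{Further questions}
\paragraph{\em Homogeneity.}
Does every realization satisfy (H)? We know this in the reachable case,
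for tame algebras, and for the realizations in Theorem D(i). We have
neither a proof in general nor a counterexample. A positive answer would
reduce condition (iii) of Theorem A to the coprimality of $n$ polynomials,
and the twisted characters would then be the original ones.

\paragraph{\em Dependence on the realization.}
Can one exchange matrix have two Jacobi-finite nondegenerate realizations
of which only one satisfies (C)?

\end{document}
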